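# Newman–Rivlin asymptotics by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vargas used a Riemann–Hilbert analysis to prove that the partial sums of an entire function with one direction of maximal growth have the complementary error function as a scaling limit. We give a one-page proof, using Cauchy's coefficient formula on a circle and dominated convergence. It removes Vargas's hypothesis on $f'/f$ and extends the convergence from a half-plane to the whole plane. In a separate section we show that the growth hypothesis outside the main sector can be replaced by a condition on the coefficients that is both necessary and sufficient.

## 1. Introduction

Let $f(z)=\sum_{k\ge0}c_kz^k$ be entire, with partial sums $p_n(z)=\sum_{k=0}^n c_kz^k$. Fix
$$a,b\in\mathbb C,\qquad 0<\lambda<\infty,\qquad 0<\theta<\min\{\pi,\pi/\lambda\},\qquad \mu<1 .$$
We consider two hypotheses, each holding uniformly as $|z|\to\infty$, with principal branches throughout:
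$$f(z)=z^a(\log z)^b\exp(z^\lambda)\,(1+o(1))\qquad\text{for }|\arg z|\le\theta, \tag{H1}$$
$$f(z)=O\bigl(\exp(\mu|z|^\lambda)\bigr)\qquad\text{for }|\arg z|>\theta. \tag{H2}$$
Put
$$r_n=(n/\lambda)^{1/\lambda},\qquad \operatorname{erfc}(z)=\frac2{\sqrt\pi}\int_0^\infty e^{-(z+y)^2}\,dy .$$

**Theorem 1.** *If $f$ satisfies (H1) and (H2), then*
$$\lim_{n\to\infty}\frac{p_{n-1}\bigl(r_n(1+w/\sqrt n)\bigr)}{f\bigl(r_n(1+w/\sqrt n)\bigr)}=\frac12\operatorname{erfc}\bigl(w\sqrt{\lambda/2}\,\bigr) \tag{1}$$
*uniformly for $w$ in any compact subset of $\mathbb C$.*

### Previous results

Newman and Rivlin [6] found this limit for $f(z)=e^z$. Edrei, Saff and Varga [3] proved an analogue for the Mittag-Leffler functions, in connection with the Saff–Varga Width Conjecture on zeros of partial sums. For $e^z$, finer asymptotics are due to Bleher and Mallison [2] and to Kriecherbauer, Kuijlaars, McLaughlin and Miller [5], who introduced a Riemann–Hilbert approach.

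The general result is due to Vargas [7, Theorem 1.1]. He proved (1) uniformly on compact subsets of $\operatorname{Re}w<0$. He assumed (H1), (H2), and a further bound $f'(r_nz)/f(r_nz)=O(e^{\nu n})$ in the sector, for a sufficiently small $\nu>0$ [7, Condition 2.1].

His proof adapts [5]. It uses a steepest descent contour, a conformal change of variable at the saddle point, a local parametrix and a Riemann–Hilbert problem. Five lemmas then estimate the resulting Cauchy integrals, including principal values. His thesis [8] continues the Riemann–Hilbert approach and also treats functions with more than one direction of maximal growth. I know of no proof of the general theorem by another method.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses none of the constructions just listed. Its only tools are Cauchy's coefficient formula, dominated convergence, Fubini's theorem and the Fourier transform of a Gaussian. Theorem 1 contains Vargas's theorem, since it assumes nothing about $f'$ and allows every complex $w$.

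The simplification comes from the choice of contour. We integrate over a circle that passes just inside the evaluation point, at relative distance about $1/\sqrt n$. After rescaling, the Cauchy kernel is bounded and the rest of the integrand has a Gaussian majorant. No singular integral arises.

The same argument with a smooth cutoff gives an exact criterion, proved in Section 3. It is not needed for Theorem 1.

**Theorem 2.** *Let $f$ be entire and satisfy (H1), with no assumption outside the sector. The following are equivalent:*

- *(i) the limit (1) holds uniformly on every compact subset of $\mathbb C$;*
- *(ii) the limit (1) holds uniformly on some nonempty open disc;*
- *(iii) $c_nr_n^n/f(r_n)\to0$.*

### Credit for the tools

Formula (5) below is the Cauchy representation that also appears in [5] and [7]. Gaussian approximation of $f$ on a circle is Hayman's method [4]. Hayman deduced from it a central limit theorem for the terms $c_kr^k$, which is a real-variable relative of (1) for his admissible functions. Those functions are real on the real axis, while ours need not be. The $L^1$ form of that approximation was used by Báez-Duarte [1].

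That a pole near a saddle point produces an error function is classical; see van der Waerden [9]. The cutoff argument in Section 3 follows the Riemann–Rajchman localization principle [10, Chapter IX]. No result from these works is assumed below.

## 2. Proof of Theorem 1

Let $w_n\to w$ be any convergent sequence in $\mathbb C$, and put $z_n=r_n(1+w_n/\sqrt n)$. By compactness and the continuity of $\operatorname{erfc}$, it suffices to show that $p_{n-1}(z_n)/f(z_n)$ tends to the right side of (1).

Throughout, $n$ is large. Write $z_n=r_ne^{u_n/\sqrt n}$, where $u_n=\sqrt n\log(1+w_n/\sqrt n)\to w$, and define
$$g_n(s)=e^{-s\sqrt n}\,\frac{f(r_ne^{s/\sqrt n})}{f(r_n)} .$$

**Step 1: two consequences of the hypotheses.** By (H1), as $r\to\infty$,
$$\frac{f(re^\tau)}{f(r)}=(1+o(1))\exp\bigl(a\tau+r^\lambda(e^{\lambda\tau}-1)\bigr) \tag{2}$$
uniformly for complex $\tau$ with $|\tau|\le\theta$. Since $r_n^\lambda=n/\lambda$, it follows that whenever $s_n\to s$ in $\mathbb C$,
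$$g_n(s_n)=(1+o(1))\exp\Bigl(\frac n\lambda\bigl(e^{\lambda s_n/\sqrt n}-1\bigr)-s_n\sqrt n\Bigr)\longrightarrow e^{\lambda s^2/2}. \tag{3}$$

Next, there are constants $C,\delta>0$ such that, for all large $r$,
$$\left|\frac{f(re^{i\phi})}{f(r)}\right|\le C\exp(-\delta r^\lambda\phi^2)\qquad(-\pi\le\phi\le\pi). \tag{4}$$
For $|\phi|\le\theta$ this follows from (2) with $\tau=i\phi$, because $1-\cos\lambda\phi\ge2(\lambda\phi/\pi)^2$ when $|\lambda\phi|\le\pi$. For $\theta<|\phi|\le\pi$, (H2) and $\log|f(r)|\sim r^\lambda$ show that the left side is $O(\exp(-(1-\mu)r^\lambda/2))$. This suffices because $\phi^2\le\pi^2$.

**Step 2: Cauchy's formula and dominated convergence.** For $z\neq0$, the coefficient of $\zeta^{n-1}$ in the Taylor series of $z^nf(\zeta)/(z-\zeta)$ is $p_{n-1}(z)$. Hence, for $0<\rho<|z|$,
$$p_{n-1}(z)=\frac1{2\pi}\int_{-\pi}^{\pi}f(\zeta)\,\frac{(z/\zeta)^n}{z/\zeta-1}\,d\phi,\qquad \zeta=\rho e^{i\phi}. \tag{5}$$
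Set
$$\sigma=\operatorname{Re}w-1,\qquad \rho_n=r_ne^{\sigma/\sqrt n}<|z_n| .$$
Apply (5) with $z=z_n$ and $\rho=\rho_n$, and substitute $\phi=t/\sqrt n$. Writing $s=\sigma+it$, we obtain
$$\frac{p_{n-1}(z_n)}{f(z_n)}=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}\frac{g_n(s)}{g_n(u_n)}\cdot\frac{dt}{\sqrt n\,\bigl(e^{(u_n-s)/\sqrt n}-1\bigr)} . \tag{6}$$

By (3), for each fixed $t$ the integrand tends to $e^{\lambda(s^2-w^2)/2}/(w-s)$. To dominate it, first note that
$$\bigl|\sqrt n\,(e^{(u_n-s)/\sqrt n}-1)\bigr|\ \ge\ \sqrt n\,\bigl(e^{(\operatorname{Re}u_n-\sigma)/\sqrt n}-1\bigr)\ \ge\ \operatorname{Re}u_n-\sigma\ \ge\ \tfrac12 .$$
Also $\rho_n^\lambda\ge n/(2\lambda)$, so (4) with $r=\rho_n$ gives
$$|g_n(s)|\le C\,|g_n(\sigma)|\,e^{-\delta t^2/(2\lambda)}\qquad(|t|\le\pi\sqrt n).$$
Finally, $g_n(\sigma)/g_n(u_n)$ is bounded by (3). The integrand in (6), extended by zero to $\mathbb R$, is therefore bounded in modulus by a fixed multiple of $e^{-\delta t^2/(2\lambda)}$. By dominated convergence,
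$$\frac{p_{n-1}(z_n)}{f(z_n)}\longrightarrow I:=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{\lambda(s^2-w^2)/2}}{w-s}\,dt .$$

**Step 3: the value of $I$.** Since $\operatorname{Re}(w-s)=1$, we have
$$\frac1{w-s}=\int_0^\infty e^{(s-w)x}\,dx .$$
For real $x$, the Fourier transform of the Gaussian gives
$$\int_{-\infty}^\infty e^{\lambda s^2/2+sx}\,dt=e^{\lambda\sigma^2/2+\sigma x}\int_{-\infty}^\infty e^{-\lambda t^2/2+it(\lambda\sigma+x)}\,dt=\sqrt{\frac{2\pi}\lambda}\;e^{-x^2/(2\lambda)} .$$
Insert the first identity into $I$. The resulting double integrand has modulus a constant times $e^{-\lambda t^2/2-x}$, so we may integrate in $t$ first:
$$I=\frac1{\sqrt{2\pi\lambda}}\int_0^\infty e^{-(x+\lambda w)^2/(2\lambda)}\,dx=\frac12\operatorname{erfc}\bigl(w\sqrt{\lambda/2}\,\bigr).$$
The last equality is the substitution $x=\sqrt{2\lambda}\,y$. $\blacksquare$

## 3. The exact condition: proof of Theorem 2

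We keep the notation of Section 2. Formulas (2) and (3), and the bound (4) for $|\phi|\le\theta$, used only (H1). The implication (i) $\Rightarrow$ (ii) is trivial.

### (ii) implies (iii)

Let $w$ be the centre of the disc, and put $z_n=r_n(1+w/\sqrt n)$. Since $r_{n+1}/r_n=1+O(1/n)$, we also have $z_n=r_{n+1}(1+w_n'/\sqrt{n+1})$ with $w_n'\to w$. By (ii), the quotients $p_n(z_n)/f(z_n)$ and $p_{n-1}(z_n)/f(z_n)$ have the same limit. Since $g_n(u_n)$ is bounded by (3),
$$\frac{c_nr_n^n}{f(r_n)}=g_n(u_n)\,\frac{p_n(z_n)-p_{n-1}(z_n)}{f(z_n)}\longrightarrow0 .$$

### (iii) implies (i)

**The maximal term.** We first show that
$$m(r):=\max_{k\ge0}|c_k|r^k=o(|f(r)|)\qquad(r\to\infty). \tag{7}$$
Put $L(r)=r^{\operatorname{Re}a}(\log r)^{\operatorname{Re}b}$, so that $|f(r)|\sim L(r)e^{r^\lambda}$. For those $k$ with $r_k\ge e$, write
$$|c_k|\,r_k^k=\varepsilon_k\,L(r_k)\,e^{k/\lambda}.$$
Then $\varepsilon_k\to0$ by (iii).

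For such $k$ and for $r\ge e$, put $x=r^\lambda$ and $y=(r_k/r)^\lambda$, so that $k/\lambda=xy$. Put also $h(y)=y\log y-y+1\ge0$ and $A=(|a|+|b|)/\lambda$. Since $|rL'(r)/L(r)|\le\lambda A$ on $[e,\infty)$,
$$\frac{|c_k|r^k}{L(r)e^{r^\lambda}}=\varepsilon_k\,\frac{L(r_k)}{L(r)}\,e^{-xh(y)}\le\varepsilon_k\,\max\{y,1/y\}^A\,e^{-xh(y)} .$$
The factor multiplying $\varepsilon_k$ is bounded independently of $k$ and $r$:

- If $y\ge\frac12$, then since $x\ge1$ it is at most $\max\{y,2\}^Ae^{-h(y)}$, which is bounded.
- If $y<\frac12$, then $1/y\le x$ and $h(y)\ge h(\frac12)>0$. So it is at most $x^Ae^{-xh(1/2)}$, which is bounded.

Thus, given $\varepsilon>0$, there is a $K$ such that $|c_k|r^k\le\varepsilon L(r)e^{r^\lambda}$ for all $k\ge K$ and $r\ge e$. Each of the finitely many remaining terms is $o(|f(r)|)$. This proves (7).

**Localization.** Let $w_n\to w$ as in Section 2. Choose a smooth $2\pi$-periodic function $\chi$ with values in $[0,1]$, equal to $1$ for $|\phi|\le\theta/2$ and to $0$ for $\theta\le|\phi|\le\pi$. Split the integral (6) into two parts by inserting the factors $\chi(t/\sqrt n)$ and $1-\chi(t/\sqrt n)$.

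The first part involves only $|\phi|\le\theta$, where (4) is available. Moreover $\chi(t/\sqrt n)\to1$ for each $t$. So Steps 2 and 3 show that this part tends to $\frac12\operatorname{erfc}(w\sqrt{\lambda/2})$.

In terms of $\phi$, the second part is
$$R_n=\frac{g_n(\sigma)}{g_n(u_n)}\cdot\frac1{2\pi}\int_{-\pi}^\pi\frac{f(\rho_ne^{i\phi})}{f(\rho_n)}\,e^{-in\phi}K_n(\phi)\,d\phi,\qquad K_n(\phi)=\frac{1-\chi(\phi)}{(z_n/\rho_n)e^{-i\phi}-1}.$$
We have $z_n/\rho_n\to1$, and $1-\chi$ vanishes for $|\phi|\le\theta/2$. Hence the periodic functions $K_n$ and $K_n''$ are bounded uniformly for large $n$. Two integrations by parts give, uniformly in $n$,
$$\widehat K_n(j):=\frac1{2\pi}\int_{-\pi}^\pi K_n(\phi)e^{-ij\phi}\,d\phi=O\Bigl(\frac1{1+j^2}\Bigr)\qquad(j\in\mathbb Z).$$
Integrating the power series of $f$ term by term, and using (3) and (7), we conclude that
$$R_n=\frac{g_n(\sigma)}{g_n(u_n)}\sum_{k\ge0}\frac{c_k\rho_n^k}{f(\rho_n)}\,\widehat K_n(n-k)=O\Bigl(\frac{m(\rho_n)}{|f(\rho_n)|}\Bigr)\longrightarrow0 .$$
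This proves (i). $\blacksquare$

### Two examples

Vargas [7, Section 5] observed, from the location of the zeros of its partial sums, that (1) fails for
$$f(z)=\frac{e^z-e^{-z}(1+2z)}{z^2},$$
which grows maximally in two opposite directions. Theorem 2 shows this directly. Here (H1) holds with $\lambda=1$, $a=-2$, $b=0$ and any $\theta<\pi/2$, and
$$c_n=\frac{1+(-1)^n(2n+3)}{(n+2)!}.$$
Stirling's formula gives $|c_n|n^n/f(n)\sim\sqrt{2n/\pi}$. So there is no disc on which (1) holds uniformly.

The function $f(z)=2\cosh z$ grows maximally in the same two directions and satisfies (H1) with $\lambda=1$, $a=b=0$ and any $\theta<\pi/2$. This time $c_nn^n/f(n)=O(n^{-1/2})$, so (1) holds uniformly on every compact subset of $\mathbb C$.
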